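\documentclass[12pt, a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator*{\osc}{osc}

\title{Averaging of Hamilton-Jacobi equations over planar Hamiltonian flows with degenerate critical points: convergence and non-convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the limit, as $\ep\to0+$, of solutions of $\lambda u-\ep^{-1}b\cdot Du+G(x,Du)=0$, where $b$ is the Hamiltonian vector field of a $C^2$ function $H$ on the plane. For convex $G$, and for every $H$ whose critical set has zero area or is totally disconnected, we show that every subsequential limit is the maximal subsolution of a problem on a graph with a flux limiter at each node. We compute the limiter, and so obtain convergence, for all Morse functions and for all $H$ with at most one critical point, however degenerate, on each level component. We also remove the convexity assumption from the averaging theorem of Ishii and Kumagai, which answers a question of theirs. Finally, we show that convergence can fail for a convex $G$ and a $C^\infty$ function $H$ with only two critical points in the domain.

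\textit{Key Words and Phrases.} Averaging, Hamilton-Jacobi equations, Hamiltonian flows, Graphs, Flux limiters.

2020 \textit{Mathematics Subject Classification Numbers.} 35B40, 35F21, 49L25.
\end{abstract}

\section{Introduction}

We are concerned with the behavior, as $\ep\to0+$, of solutions $u^\ep$ of the Dirichlet problem
\begin{equation}\label{epHJ}\tag{$\mathrm{HJ}^\ep$}
\begin{cases}
\lambda u^\ep-\dfrac{b\cdot Du^\ep}{\ep}+G(x,Du^\ep)=0&\text{in }\Omega,\\
u^\ep=g^\ep&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\lambda>0$, the function $G$ is continuous and coercive, $b=(H_{x_2},-H_{x_1})$ for a function $H\in C^2(\R^2)$, and $\Omega$ is a planar domain bounded by periodic orbits of $b$.

When $G$ is convex in its second variable, \eqref{epHJ} is the Bellman equation of a control problem with state equation $\dot X=\ep^{-1}b(X)+\alpha$. The state runs rapidly along the level curves of $H$ while the control $\alpha$ moves it across them. One therefore expects a limit that lives on the graph obtained by collapsing each level component to a point. The difficulty lies at the nodes of this graph, which are the components containing critical points.

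For perturbations by noise, such limits were found by Freidlin and Wentzell \cite{FW} and were studied with pde methods by Ishii and Souganidis \cite{IS}. Kumagai \cite{K1} proved convergence for \eqref{epHJ} when $G$ is convex, $\Omega$ contains a single saddle near which $H=x_2^2-x_1^2$, and the boundary data satisfy two implicit conditions. In \cite{K2} he allowed a degenerate saddle, placed at the origin, such that
\begin{equation}\label{IKH}
|D^2H(x)|\le C|x|^m\quad\text{and}\quad |x|^n\le C|DH(x)|\quad\text{near }0,\ \text{with }n<m+2.
\end{equation}
The strongest result we know of is due to Ishii and Kumagai \cite[Theorem 3.1]{IK}. They keep the single critical point and \eqref{IKH}, impose the boundary condition in the viscosity sense, and require only that $q\mapsto G(x,qDH(x))$ be convex near the critical level. They leave open whether this remaining convexity is needed. Note that \eqref{IKH} already fails for $H=x_2^2-x_1^4$.

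We prove three theorems. Theorem \ref{convex} treats convex $G$ and every $H$ whose critical set has zero area or is totally disconnected, so the graph may have infinitely many nodes. It describes all subsequential limits through one number at each node, and it computes these numbers under mild conditions. In particular, $u^\ep$ converges in each of the following cases:
\begin{itemize}
\item no level component contains two critical points (nothing else is required of $H$);
\item all critical points are isolated and have nonzero index, as for a Morse function;
\item the critical set has zero area and $G(x,\cdot)$ is minimal at $0$, as for $G=|p|-f(x)$.
\end{itemize}
Theorem \ref{nonconvex} shows that the convexity assumption of \cite{IK} is not needed. It also allows several nodes, a wider class of saddles, and superlinear $G$.

These results suggest that $u^\ep$ should converge whenever $G$ is convex and $H$ is smooth with finitely many critical points. Theorem \ref{counter} shows that this is false, already for two critical points. We do not settle the case where $G$ is nonconvex near a local extremum of $H$, near a node with several critical points, or near a node whose critical point is not tame in the sense of Section 3.

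Several ideas come from earlier work. On the edges we use the perturbed test function method of Evans \cite{E}, as in \cite{K1,IK}. Flux limiters are those of Imbert and Monneau \cite{IM}, and their construction from ergodic constants of truncated problems follows \cite{AT,GIM}. The use of the isoperimetric inequality to get bounds independent of a divergence-free drift comes from the theory of the G-equation \cite{CNS,NN,CS}. Here it replaces all local analysis of the flow near critical points.

Section 2 describes the graph and collects basic facts. Section 3 states the results and reduces the two convergence theorems to four propositions and the computation of the limiter. These are established in Sections 4--7. Section 8 contains the counterexample.

\subsection*{Notation}

We write $|E|$ for area, $\mathcal H^1$ for length, $\|\cdot\|$ for the supremum norm, and $B_r(z)$ for the open disc of center $z$ and radius $r$. The upper and lower semicontinuous envelopes of $u$ are $u^*$ and $u_*$. Subsolutions and supersolutions are meant in the viscosity sense \cite{BCD,CIL}. The constant $C$ may change from line to line.

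\section{Preliminaries}

\subsection{The domain $\Omega$}

Let $X(t,x)$ be the flow of $b$. A \emph{loop} is a nonconstant periodic orbit of $X$. A \emph{region} is a compact connected two-dimensional submanifold of $\R^2$ whose boundary is a finite union of loops. Regions are invariant under $X$. We always assume the following.
\begin{itemize}
\item[(H1)] $H\in C^2(\R^2)$, and $\Omega$ is the interior of a region.
\item[(H2)] The set $K=\{x\in\Omega\mid DH(x)=0\}$ has zero area or is totally disconnected.
\end{itemize}
Some condition like (H2) is needed for a limit on a graph, since the equation does not involve $\ep$ in the interior of $K$.

A \emph{level component} is a connected component of a set $\{x\in\ol\Omega\mid H(x)=h\}$. If it misses $K$, it is a loop. Otherwise we call it a \emph{node}, and $\Sigma$ denotes the union of the nodes. The set $\ol\Omega\setminus\Sigma$ is relatively open, and its countably many components are the \emph{edges}. The $i$th edge consists of loops $c_i(h)\subset\{H=h\}$, one for each $h$ in an interval $J_i$. An endpoint belongs to $J_i$ only when it corresponds to a loop of $\partial\Omega$. A \emph{band} is the union of the $c_i(h)$ over a nondegenerate compact subinterval of $J_i$. We denote by $T_i(h)$ the period of $c_i(h)$ and by $\mu_{i,h}$ its invariant probability measure.

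By the Morse--Sard theorem, $H(K)$ is a null set. Hence $|\Sigma\setminus K|=0$, and every connected subset of $\Sigma$ lies in a single node. (In particular, (H2) holds automatically if no node contains two critical points.)

By removing larger and larger bands from more and more edges, we obtain compact sets $N_k\subset\Omega$ such that
\[
N_{k+1}\subset\operatorname{int}N_k,\qquad\bigcap_kN_k=\Sigma,
\]
and each $N_k$ is a finite disjoint union of regions, all of which meet $\Sigma$. We fix such a sequence. For a node $O$, let $N_k(O)$ be the component of $N_k$ containing $O$. Then $\bigcap_kN_k(O)=O$, because this intersection is a connected subset of $\Sigma$.

Let $N$ be a finite disjoint union of regions, and mark a point on each of its boundary loops. For a bounded $f:N\to\R$ and a component $N'$ of $N$, define $f_{N'}:\R^2\to\R$ as follows. Let $x_0$ be the marked point on the outer boundary loop of $N'$. Set $f_{N'}=f-f(x_0)$ on $N'$ and $f_{N'}=0$ in the unbounded component of $\R^2\setminus N'$. In a hole of $N'$ whose boundary has marked point $x_1$, set $f_{N'}=f(x_1)-f(x_0)$. We put
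\[
P_Nf=\sum_{N'}f_{N'}\qquad\text{and}\qquad P_k=P_{N_k}.
\]
Then $P_Nf$ is constant on each component of $\R^2\setminus N$, and $f-P_Nf$ is constant on each component of $N$. The map $P_N$ is linear, commutes with pointwise limits, and satisfies
\begin{equation}\label{Pbound}
\|P_Nf\|\le\sum_{N'}\osc_{N'}f.
\end{equation}
If $f$ is continuous and is constant on each boundary loop, then $P_Nf$ is continuous. Thus $v-P_Nv+P_Nf$ is obtained from a function $v$ by replacing it with $f$ in $N$ and adjusting additive constants.

\begin{lem}\label{conc}
Let $O$ be a node and let $\mu_k$ be invariant probability measures on $N_k(O)$. Then every weak limit point of $\{\mu_k\}$ is supported in $K\cap O$.
\end{lem}

\begin{proof}
A limit point is an invariant measure on $O$. A short transversal through a point of $O\setminus K$ meets $O$ only once, so such a point, not being periodic, is not recurrent. The claim follows from the Poincar\'e recurrence theorem.
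\end{proof}

\begin{lem}\label{corr}
Let $N$ be a region, $f\in C(N)$ and $\eta>0$. There is $\psi\in C^1(N)$ such that
\[
\min_\mu\int f\,d\mu-\eta\le-b\cdot D\psi+f\le\max_\mu\int f\,d\mu+\eta\quad\text{on }N,
\]
where $\mu$ ranges over the invariant probability measures on $N$.
\end{lem}

\begin{proof}
By approximation we may take $f\in C^1$. For $\psi(x)=-\int_0^\tau(1-t/\tau)f(X(t,x))\,dt$ we have
\[
-b\cdot D\psi+f=\frac1\tau\int_0^\tau f(X(t,x))\,dt.
\]
Weak limits, as $\tau\to\infty$, of time averages along orbit segments of duration $\tau$ are invariant measures. Hence any large $\tau$ works.
\end{proof}

Combining these lemmas, we see that for each node $O$, each $\eta>0$ and all large $k$ there is $\psi\in C^1(N_k(O))$ such that, for all small $\ep$,
\begin{equation}\label{nodecorr}
-b\cdot D\psi+G(x,\ep D\psi)\le\max_{z\in K\cap O}G(z,0)+\eta\quad\text{on }N_k(O).
\end{equation}
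This generalizes \cite[Lemma 6.1]{K1}.

\subsection{Viscosity solutions of \eqref{epHJ}}

We always assume (G1). The other conditions are assumed only where stated.
\begin{itemize}
\item[(G1)] $G\in C(\ol\Omega\times\R^2)$ and $G(x,p)\ge\nu|p|-M$ for some $\nu,M>0$. Moreover $g^\ep\in C(\partial\Omega)$ and $g^\ep\to g$ uniformly as $\ep\to0+$.
\item[(G2)] $|G(x,p)-G(y,p)|\le m(|x-y|(1+|p|))$ for a modulus $m$.
\item[(G3)] $G(x,\cdot)$ is convex for every $x\in\ol\Omega$.
\item[(G4)] There is $\alpha\ge1$ such that $G(x,p)\ge\nu|p|^\alpha-M$ and the functions $s^{-\alpha}G(x,sp)$, with $s\ge1$, are equicontinuous on $\ol\Omega\times\ol{B_1(0)}$.
\end{itemize}
Condition (G4) implies $|G(x,p)|\le C(1+|p|^\alpha)$. It holds with $\alpha=1$ if $G$ satisfies (G1) and (G2) and is uniformly continuous in $p$, uniformly in $x$, as is assumed in \cite{IK}. To see this, divide an increment of $x$ or of $sp$ into at most $Cs$ small steps.

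A \emph{solution} of \eqref{epHJ} is a bounded function $u$ on $\ol\Omega$ such that $u^*$ is a subsolution and $u_*$ is a supersolution, with the boundary condition understood in the viscosity sense. That is, the differential inequality is also required at the boundary points where $u^*>g^\ep$, respectively $u_*<g^\ep$. Solutions exist by Perron's method \cite[Section 2]{IK}. From now on, $u^\ep$ is an arbitrary solution. Testing with constants gives $\|u^\ep\|\le\max\{\lambda^{-1}\|G(\cdot,0)\|,\|g^\ep\|\}$. Hence, for small $\ep$, the function $(u^\ep)^*$ is a subsolution in $\Omega$ of
\begin{equation}\label{coer}
-\ep^{-1}b\cdot Du+\nu|Du|\le M_1,
\end{equation}
with $M_1>0$ independent of $\ep$.

The next two facts are known (see \cite{IK}), and we recall their proofs.

\begin{lem}\label{curve}
Let $u$ be a bounded upper semicontinuous subsolution of $\lambda_0u-V\cdot Du\le f$ in an open set $D$, where $\lambda_0\ge0$, $V$ is locally Lipschitz and $f$ is continuous. If $Y:[0,t]\to D$ solves $\dot Y=V(Y)$, then
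\[
u(Y(0))\le e^{-\lambda_0t}u(Y(t))+\int_0^te^{-\lambda_0s}f(Y(s))\,ds.
\]
\end{lem}

\begin{proof}
Extend $Y$ to an open interval. Let $u\circ Y-\phi$ have a strict local maximum, and maximize $u(y)-\phi(s)-|y-Y(s)|^2/(2\delta)$ nearby. With $p=(y-Y(s))/\delta$ we get $\phi'(s)=p\cdot V(Y(s))$ and $\lambda_0u(y)-V(y)\cdot p\le f(y)$. As $\delta\to0$ we have $|p||y-Y(s)|\to0$. So $U=u\circ Y$ is a subsolution of $\lambda_0U-U'\le f\circ Y$, and the claim follows.
\end{proof}

\begin{lem}\label{bdry}
We have $(u^\ep)^*\le g^\ep$ on $\partial\Omega$.
\end{lem}

\begin{proof}
For $y\in\partial\Omega$, maximize $(u^\ep)^*(x)-j|x-y|^2-\beta_j|H(x)-H(y)|$ near $y$ in $\ol\Omega$. Since $b\cdot DH=0$ and $DH(y)\neq0$, the differential inequality fails at the maximum point $x_j$ if $\beta_j$ is large enough. Hence $x_j\in\partial\Omega$ and $(u^\ep)^*(y)\le(u^\ep)^*(x_j)\le g^\ep(x_j)$. Now let $j\to\infty$.
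\end{proof}

\section{Main results}

\subsection{The limiting problem}

A \emph{first integral} is a function $v\in C(\ol\Omega)$ that is constant on each level component. We write $v_i(h)$ for its value on $c_i(h)$ and $v(O)$ for its value on a node $O$. We call $v$ \emph{admissible} if $\|P_kv\|\to0$ as $k\to\infty$, which means that $v$ has no variation concentrated on $\Sigma$. By \eqref{Pbound}, every first integral is admissible if there are finitely many nodes.

The effective Hamiltonians are those of \cite{K1}:
\[
\ol G_i(h,q)=\int G(x,qDH(x))\,d\mu_{i,h}(x)\qquad\text{for }(h,q)\in J_i\times\R.
\]
They are continuous, and they are coercive in $q$ locally uniformly in $h\in J_i$. Given a function $A$ from the set of nodes to $[-\infty,\infty)$, called a \emph{flux limiter}, consider
\begin{equation}\label{HJA}\tag{$\mathrm{HJ}_A$}
\begin{cases}
\lambda v_i+\ol G_i(h,v_i')\le0&\text{in }\operatorname{int}J_i,\text{ for every }i,\\
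v\le g&\text{on }\partial\Omega,\\
\lambda v(O)+A(O)\le0&\text{for every node }O.
\end{cases}
\end{equation}
A \emph{subsolution} of \eqref{HJA} is an admissible first integral that satisfies these conditions, the first one in the viscosity sense. If there is a largest subsolution, we denote it by $u_A$. For $A\equiv-\infty$ the last condition is void.

By coercivity, a viscosity subsolution on an edge is locally Lipschitz and satisfies the inequality almost everywhere. The converse holds wherever $\ol G_i(h,\cdot)$ is convex \cite[Chapter II]{BCD}.

For a region $N\subset\Omega$, let $a^\ep(N)$ be the infimum of all $a\in\R$ for which
\begin{equation}\label{cell}
-\ep^{-1}b\cdot D\psi+G(x,D\psi)\le a\quad\text{in }\operatorname{int}N
\end{equation}
has a bounded upper semicontinuous subsolution. This number is nondecreasing in $N$, and $-M\le a^\ep(N)\le\|G(\cdot,0)\|$. The lower bound follows from Lemma \ref{curve} applied along a loop, and the upper bound from $\psi=0$. We call a sequence $\ep_n\to0+$ \emph{regular} if $a(N)=\lim_na^{\ep_n}(N)$ exists for every component $N$ of every $N_k$. By a diagonal argument, every sequence $\ep_n\to0+$ has a regular subsequence. The flux limiter of a regular sequence is
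\begin{equation}\label{limiter}
A(O)=\inf_ka(N_k(O)).
\end{equation}
It does not depend on $\lambda$ or on the boundary data.

\subsection{Main results}

Recall that (H1), (H2) and (G1) are in force.

\begin{thm}\label{convex}
Assume {\rm(G2)} and {\rm(G3)}. Let $\{\ep_n\}$ be a regular sequence with flux limiter $A$.
\begin{itemize}
\item[\rm(i)] The function $u_A$ exists, and $u^{\ep_n}\to u_A$ locally uniformly in $\Omega$.
\item[\rm(ii)] For every node $O$ we have $A(O)\le A_0(O):=\max_{z\in K\cap O}G(z,0)$. Moreover $A(O)\ge G(z,0)$ for every $z\in K\cap O$ that has one of the following properties:
\begin{itemize}
\item[\rm(a)] $z$ is the only critical point in $O$;
\item[\rm(b)] $DH$ maps every neighborhood of $z$ onto a neighborhood of $0$;
\item[\rm(c)] $G(z,0)=\min_pG(z,p)$.
\end{itemize}
\end{itemize}
Consequently, if every critical point has one of these properties, then $u^\ep\to u_{A_0}$ locally uniformly in $\Omega$ as $\ep\to0+$.
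\end{thm}

By degree theory, (b) holds at every isolated critical point of nonzero index. This gives the three cases listed in the introduction. The theorem contains the main results of \cite{K1,K2}. The hypothesis made there, that no boundary layer occurs, turns local uniform convergence into uniform convergence on $\ol\Omega$.

We call a critical point $z$ \emph{tame} if
\[
\lim_{r\to0+}\ \sup_{i,h}\ \mathcal H^1(c_i(h)\cap B_r(z))=0.
\]
An isolated critical point is tame if $|D^2H|/|DH|$ is integrable near it. This follows from the divergence theorem applied to $DH/|DH|$ in $\{H<h\}\cap B_r(z)$, as in \cite[Lemma 3.4]{K2}. In particular, \eqref{IKH} implies tameness. By Crofton's formula, $z$ is also tame if $H$ is a polynomial near $z$.

\begin{thm}\label{nonconvex}
Assume {\rm(G4)} and that $K$ is finite. Suppose that each node $O$ contains exactly one critical point $z$, and that either
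\begin{itemize}
\item[\rm(I)] $O\ne\{z\}$ and $z$ is tame, or
\item[\rm(II)] $G(x,\cdot)$ is convex for all $x$ in a neighborhood of $O$.
\end{itemize}
Then $u_{-\infty}$ exists, and $u^\ep\to u_{-\infty}$ locally uniformly in $\Omega$ as $\ep\to0+$.
\end{thm}

In the setting of \cite{IK} there is one node, and it is of type (I). So their theorem holds without any convexity assumption.

\begin{thm}\label{counter}
There are an annulus $\Omega$, a function $H\in C^\infty(\R^2)$ satisfying {\rm(H1)} with exactly two critical points in $\Omega$, a function $G$ satisfying {\rm(G1)--(G4)}, and a point $x_0\in\Omega$ such that, for $\lambda=1$, $g^\ep=0$ and any choice of the solutions $u^\ep$,
\[
\liminf_{\ep\to0+}u^\ep(x_0)\le-1\qquad\text{and}\qquad\limsup_{\ep\to0+}u^\ep(x_0)\ge-\frac12.
\]
\end{thm}

The convergence proofs rest on the following propositions. In them, $\ep_n\to0+$ and
\[
v^-(x)=\liminf_{n\to\infty,\ \ol\Omega\ni y\to x}u^{\ep_n}(y)\qquad\text{for }x\in\ol\Omega.
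\]

\begin{prop}\label{compact}
For each $M_1>0$ there is a sequence $\omega_l\to0$ with the following property. Let $D$ be $\Omega$ or the interior of some $N_k$, and let $u_n$ be bounded upper semicontinuous subsolutions of \eqref{coer} in $D$ with $\ep=\ep_n$. Suppose that $\{u_n\}$ is bounded at one point of each component of $D$. Then a subsequence converges locally uniformly in $D$ to a continuous function $w$ that is constant on level components, and
\[
\|P_lw\|\le\omega_l\qquad\text{whenever }N_l\subset D.
\]
If $D=\Omega$ and $u_n=(u^{\ep_n})^*$, then $w$ extends to a first integral with $w\le g$ on $\partial\Omega$.
\end{prop}

\begin{prop}\label{edge}
Let $\lambda_0\ge0$ and $a\in\R$. In the interior of a band, let $u_n$ be upper semicontinuous subsolutions of $\lambda_0u-\ep_n^{-1}b\cdot Du+G(x,Du)\le a$ that converge locally uniformly to a continuous function $w_i\circ H$. Then $w_i$ is a subsolution of $\lambda_0w_i+\ol G_i(h,w_i')\le a$.
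\end{prop}

\begin{prop}\label{compare}
Let $v$ be a first integral satisfying the first two conditions of \eqref{HJA}. Let $N\subset\Omega$ be a finite disjoint union of regions with $\Sigma\subset\operatorname{int}N$. Suppose that on each component $N'$ of $N$ there are upper semicontinuous functions $\psi_n$, converging uniformly to $v$, which for large $n$ are subsolutions of
\[
-\ep_n^{-1}b\cdot D\psi_n+G(x,D\psi_n)\le-\lambda\max_{N'}v\quad\text{in }\operatorname{int}N'.
\]
If {\rm(G2)} holds or the $\psi_n$ are $C^1$, then $v\le v^-$ on $\ol\Omega$.
\end{prop}

\begin{prop}\label{flat}
Under the hypotheses of Theorem \ref{nonconvex}, every subsolution of $(\mathrm{HJ}_{-\infty})$ is a uniform limit of subsolutions $\tilde v$ such that, for each node $O$ with critical point $z$, the function $\tilde v$ is constant near $O$ and $\lambda\tilde v(O)+G(z,0)<0$.
\end{prop}

We now deduce the convergence statements. Part (ii) of Theorem \ref{convex} is proved in Section 6.

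\begin{proof}[Proof of Theorem \ref{convex}{\rm(i)}]
By Propositions \ref{compact} and \ref{edge}, every subsequence of $\{(u^{\ep_n})^*\}$ has a further subsequence that converges locally uniformly in $\Omega$ to a subsolution $w$ of $(\mathrm{HJ}_{-\infty})$. For $N=N_k(O)$, the function $(u^{\ep_n})^*$ satisfies \eqref{cell} with $a=-\lambda\inf_N(u^{\ep_n})^*$. Hence $a(N)\le-\lambda\min_Nw$, and letting $k\to\infty$ gives $\lambda w(O)+A(O)\le0$. So $w$ is a subsolution of \eqref{HJA}.

It suffices to prove that
\begin{equation}\label{goal}
v\le v^-\quad\text{for every subsolution }v\text{ of \eqref{HJA}}.
\end{equation}
Indeed, $v^-\le w$ in $\Omega$, so \eqref{goal} shows that every such $w$ is the largest subsolution and equals $v^-$ in $\Omega$. The convergence follows.

Fix $v$, a point $x_0\in\ol\Omega$ and $\eta\in(0,1)$. After passing to a subsequence, we may assume that $u^{\ep_n}(x_n)\to v^-(x_0)$ for some $x_n\to x_0$. Further extractions then do not change $v^-(x_0)$.

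Every node $O$ has a neighborhood $N=N_k(O)$ such that
\begin{equation}\label{aN}
a(N)<\eta-\lambda\max_Nv.
\end{equation}
Finitely many of these neighborhoods cover $\Sigma$. By monotonicity, \eqref{aN} therefore holds for all components $N$ of $N_k$ once $k$ is large. For large $n$, choose in each such $N$ a subsolution $\psi_n$ of \eqref{cell} with $\ep=\ep_n$ and $a=\eta-\lambda\max_Nv$, normalized to vanish at a fixed point. These functions satisfy \eqref{coer} with $M_1=M+1+\lambda\|v\|$, which does not depend on $k$. By Propositions \ref{compact} and \ref{edge}, a subsequence converges locally uniformly in $\operatorname{int}N_k$ to a function $f$ such that $\|P_{k+1}f\|\le\omega_{k+1}$ and
\[
\ol G_i(h,f_i')\le\eta-\lambda\max_Nv\quad\text{on the parts of the edges in }\operatorname{int}N.
\]

We may fix $k$ in advance so that $\|P_{k+1}v\|+\omega_{k+1}\le\eta/\lambda$. Set
\[
\tilde v=v-P_{k+1}v+P_{k+1}f-2\eta/\lambda.
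\]
This is a first integral with $v-3\eta/\lambda\le\tilde v\le v-\eta/\lambda$. Up to additive constants, it equals $f$ on the components of $N_{k+1}$ and $v$ elsewhere. Hence $\lambda\tilde v_i+\ol G_i(h,\tilde v_i')\le0$ almost everywhere on each edge, and also in the viscosity sense by (G3). If $N'\subset N$ is a component of $N_{k+1}$, then $\eta-\lambda\max_Nv\le-\lambda\max_{N'}\tilde v$. So Proposition \ref{compare} applies to $\tilde v$ and $N_{k+1}$, with the functions $\psi_n$ shifted by constants. It gives $v(x_0)-3\eta/\lambda\le v^-(x_0)$, which proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonconvex}]
Take any sequence $\ep_n\to0+$. As above, it suffices to prove \eqref{goal} with $A\equiv-\infty$. By Proposition \ref{flat}, we may assume that $v$ is constant near each node $O$ and that $\lambda v(O)+G(z,0)<0$. With $k$ large and $\psi$ as in \eqref{nodecorr}, Proposition \ref{compare} applies with $N=N_k$ and $\psi_n=v(O)+\ep_n\psi$.
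\end{proof}

In both theorems the limit equals $v^-$ in $\Omega$. By Lemma \ref{super} below, it is therefore a viscosity solution of $\lambda u+\ol G_i(h,u')=0$ on every edge.

\section{Proof of Proposition \ref{compact}}

Set $Z=\emptyset$ if $|K|=0$, and $Z=K$ otherwise. Then $Z$ is compact and totally disconnected, $b=0$ on $Z$, and
\begin{equation}\label{small}
|N_l\setminus Z|\to|\Sigma\setminus Z|=0\quad\text{as }l\to\infty.
\end{equation}
For every $d>0$ there is $\kappa(d)>0$ such that
\begin{equation}\label{kappa}
\mathcal H^1(\gamma\setminus Z)\ge\kappa(d)\quad\text{for every curve $\gamma$ of diameter at least }d.
\end{equation}
Indeed, split $Z$ into finitely many disjoint compact pieces of diameter less than $d/2$, and take $\kappa(d)<d/4$ smaller than their mutual distances. If $\gamma$ misses $Z$, then \eqref{kappa} is clear. If $\gamma$ meets a piece $Z'$, then the $1$-Lipschitz function $\operatorname{dist}(\cdot,Z')$ takes all values in $(0,\kappa(d))$ on $\gamma\setminus Z$.

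\begin{lem}\label{iso}
Let $N\subset\R^2$ be compact, and let $\phi\in C_c^\infty(\R^2)$ satisfy \eqref{coer} on $N$ and $D\phi=0$ outside $N$. Then, for all $d>0$,
\[
\|\phi\|\le\frac{M_1}{\nu}\Big(d+\frac{|N\setminus Z|}{\kappa(d)}\Big).
\]
\end{lem}

\begin{proof}
The function $-\phi$ satisfies the same hypotheses with $-b$ in place of $b$, so it suffices to bound $\phi(x)$ from above. Put $t_1=M_1|N\setminus Z|/(\nu\kappa(d))$, and suppose that $\phi(x)>t_2>t_1$.

Since $\operatorname{div}b=0$ and $b=0$ on $Z$, the integral of $b\cdot D\phi$ over $N\setminus Z$ vanishes. Integrating \eqref{coer} over $N\setminus Z$ and using the coarea formula, we get
\[
\nu\int_\R\mathcal H^1(\{\phi=t\}\setminus Z)\,dt\le M_1|N\setminus Z|.
\]
For each regular value $t\in(0,t_2)$, some component of $\{\phi=t\}$ is a Jordan curve enclosing $x$. By \eqref{kappa} and the choice of $t_1$, there is such a value $t_0$ for which this curve has diameter less than $d$. Let $U$ be the inside of that curve, so that $|U|\le\pi d^2$.

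For $t>t_0$ set $V(t)=|U\cap\{\phi>t\}|$. If $t_0<t<s$, then $\min\{(\phi-t)^+,s-t\}$ has compact support in $U$. Hence $b\cdot D\phi$ has integral zero over $U\cap\{t<\phi<s\}$. Since \eqref{coer} holds on the whole plane, we obtain
\[
\nu\int_t^s\mathcal H^1(U\cap\{\phi=r\})\,dr\le M_1(V(t)-V(s)).
\]
By the isoperimetric inequality, $-M_1V'\ge\nu\sqrt{4\pi V}$ almost everywhere. The function $V$ is positive and nonincreasing on $(t_0,\phi(x))$, so
\[
\phi(x)-t_0\le\frac{M_1}{\nu}\sqrt{|U|/\pi}\le\frac{M_1}\nu\,d.
\]
We conclude by letting $t_2$ decrease to $t_1$.
\end{proof}

\begin{lem}\label{Pest}
There are $\omega_l\to0$ and $C_l>0$ such that every bounded upper semicontinuous subsolution $u$ of \eqref{coer} in a neighborhood of $N_l$ satisfies $\|P_lu\|\le\omega_l+C_l\ep$.
\end{lem}

\begin{proof}
Fix $\ep$, and let $u_\delta(x)=\sup_y\{u(y)-|x-y|^2/(2\delta)\}$. This function is Lipschitz near $N_l$ and decreases to $u$ as $\delta\to0$. At a point $x$ of differentiability, $p=Du_\delta(x)$ satisfies $-\ep^{-1}b(y)\cdot p+\nu|p|\le M_1$ for some $y$ with $|x-y|\le2\sqrt{\delta\|u\|}$. For small $\delta$ it follows that
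\[
-\ep^{-1}b\cdot Du_\delta+\frac\nu2|Du_\delta|\le M_1\quad\text{a.e. near }N_l.
\]
Mollifying $u_\delta$ at a sufficiently small scale, we obtain smooth functions that converge to $u$ pointwise on $N_l$ and satisfy \eqref{coer} there with the constants $\nu/2$ and $M_2=M_1+1$. Since $P_l$ commutes with pointwise limits, it suffices to prove the estimate for such a smooth function $\varphi$.

We have $b\cdot D\varphi\ge-M_2\ep$, so the oscillation of $\varphi$ on a loop of period $T$ is at most $M_2T\ep$. Thus $\varphi(\partial N_l)$ is a compact set of measure at most $C_l\ep$. Choose a smooth function $\Phi$ with $0\le\Phi'\le1$, with $\Phi'=0$ near this set, and with $|\Phi(s)-s|\le2C_l\ep$ for all $s$. Then $\Phi\circ\varphi$ satisfies the same differential inequality as $\varphi$ and is constant near each boundary loop. Hence Lemma \ref{iso} applies to $P_l(\Phi\circ\varphi)$ and bounds it by
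\[
\omega_l:=\frac{2M_2}{\nu}\inf_{d>0}\Big(d+\frac{|N_l\setminus Z|}{\kappa(d)}\Big).
\]
This tends to zero by \eqref{small}. Finally, \eqref{Pbound} gives $\|P_l\varphi-P_l(\Phi\circ\varphi)\|\le C_l\ep$ after enlarging $C_l$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compact}]
Let $B\subset\ol D$ be a band and let $x,y\in B\cap D$. Starting at $x$, follow one of the fields $\ep_n^{-1}b\pm\nu DH/|DH|$ until the level $H(y)$ is reached, and then follow $\ep_n^{-1}b$ to $y$. This takes time at most $C_B(|H(x)-H(y)|+\ep_n)$. By \eqref{coer} and Lemma \ref{curve},
\begin{equation}\label{band}
u_n(x)\le u_n(y)+M_1C_B(|H(x)-H(y)|+\ep_n).
\end{equation}
By Lemma \ref{Pest}, the oscillation of $u_n$ on each component of $N_l\subset D$ is at most $2(\omega_l+C_l\ep_n)$.

So, for every $\eta>0$, each level component in $D$ has a neighborhood on which $\limsup_n\osc u_n\le\eta$. The proof of the Arzel\`a--Ascoli theorem now yields a subsequence converging locally uniformly to a continuous function $w$ that is constant on level components. Lemma \ref{Pest} gives $\|P_lw\|\le\omega_l$.

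In the last case of the proposition, apply \eqref{band} to the bands that touch $\partial\Omega$. It shows that $w$ extends continuously to $\ol\Omega$. Now let $y$ tend to a point $y_0\in\partial\Omega$ in \eqref{band}. By upper semicontinuity and Lemma \ref{bdry},
\[
u_n(x)\le g^{\ep_n}(y_0)+M_1C_B(|H(x)-H(y_0)|+\ep_n).
\]
Hence $w(y_0)\le g(y_0)$.
\end{proof}

\section{Proof of Propositions \ref{edge} and \ref{compare}}

Set $v_i^-(h)=\min_{c_i(h)}v^-$, which is lower semicontinuous on $J_i$.

\begin{lem}\label{super}
Let $\phi\in C^1(J_i)$, and let $v_i^--\phi$ have a local minimum at $h_0\in J_i$. If $c_i(h_0)\subset\partial\Omega$, assume also that $v_i^-(h_0)<\min_{c_i(h_0)}g$. Then $\lambda v_i^-(h_0)+\ol G_i(h_0,\phi'(h_0))\ge0$.
\end{lem}

\begin{proof}
We may assume that the minimum is strict. Fix $\eta>0$, and let $B$ be a thin band that is a neighborhood of $c_i(h_0)$ in $\ol\Omega$. The invariant measures on $B$ are averages of the $\mu_{i,h}$. So Lemma \ref{corr} gives $\psi\in C^1(B)$ with
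\[
\big|-b\cdot D\psi+G(x,\phi'(H)DH)-\ol G_i(h_0,\phi'(h_0))\big|\le\eta\quad\text{on }B.
\]
Along a subsequence, the minimum points $x_n$ of $(u^{\ep_n})_*-\phi\circ H-\ep_n\psi$ over $B$ converge to a point of $c_i(h_0)$, and $(u^{\ep_n})_*(x_n)\to v_i^-(h_0)$. For large $n$, if $x_n\in\partial\Omega$, then $(u^{\ep_n})_*(x_n)<g^{\ep_n}(x_n)$. In all cases, therefore,
\[
\lambda(u^{\ep_n})_*-b\cdot D\psi+G(x_n,\phi'(H)DH+\ep_nD\psi)\ge0\quad\text{at }x_n.
\]
Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

The same argument, with maxima in place of minima and with no boundary points to consider, proves Proposition \ref{edge}.

\begin{proof}[Proof of Proposition \ref{compare}]
Suppose that $\theta=\max_{\ol\Omega}(v-v^-)>0$. We first show that all maximum points lie in $\Sigma$.

Assume that one lies on $c_i(h_0)$. Choose $\sigma=\pm1$ so that $h_0+\sigma\delta\in\operatorname{int}J_i$ for small $\delta>0$. Following Soner \cite{S}, we maximize
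\[
v_i(h)-v_i^-(h')-\Big(\frac{h-h'}{\delta}-\sigma\Big)^2-(h'-h_0)^2
\]
for $h,h'$ in a compact neighborhood of $h_0$ in $J_i$. Comparing with the value at $(h_0+\sigma\delta,h_0)$, we see that the maximum points satisfy, as $\delta\to0$,
\[
h'\to h_0,\qquad (h-h')/\delta\to\sigma,\qquad v_i(h)-v_i^-(h')\to\theta.
\]
In particular $h\in\operatorname{int}J_i$. If $c_i(h')\subset\partial\Omega$, then $v_i^-(h')<\min_{c_i(h')}g$, because $v\le g$ on $\partial\Omega$. With $q=2\delta^{-1}((h-h')/\delta-\sigma)$, Lemma \ref{super} therefore gives
\[
\lambda v_i(h)+\ol G_i(h,q)\le0\le\lambda v_i^-(h')+\ol G_i(h',q-2(h'-h_0)).
\]
By coercivity, $q$ stays bounded. Letting $\delta\to0$ yields $\lambda\theta\le0$, a contradiction.

Now let $N'$ be a component of $N$ containing a maximum point. Then $v-v^-<\theta$ on $\partial N'$. So, along a subsequence, $\theta_n=\max_{N'}(\psi_n-(u^{\ep_n})_*)$ tends to $\theta$ and is attained only in $\operatorname{int}N'$. We claim that
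\begin{equation}\label{thetan}
\lambda\theta_n\le\lambda\max_{N'}\psi_n-\lambda\max_{N'}v.
\end{equation}
If $\psi_n\in C^1$, this follows by using $\psi_n$ as a test function for $(u^{\ep_n})_*$. Under (G2), fix $n$ and maximize $\psi_n(x)-(u^{\ep_n})_*(y)-|x-y|^2/(2\delta)$ over $N'\times N'$. For small $\delta$ the maximum points are interior. Moreover $|x-y|^2/\delta\to0$ and $\psi_n(x)-(u^{\ep_n})_*(y)\to\theta_n$ as $\delta\to0$. Subtracting the two viscosity inequalities gives
\[
\lambda\max_{N'}v-\lambda(u^{\ep_n})_*(y)\le\frac{C|x-y|^2}{\ep_n\delta}+m\Big(|x-y|+\frac{|x-y|^2}{\delta}\Big),
\]
and \eqref{thetan} follows. The right side of \eqref{thetan} tends to zero as $n\to\infty$, which contradicts $\theta>0$.
\end{proof}

\section{Proof of Theorem \ref{convex}(ii)}

\begin{lem}\label{affine}
Let $G(x,\cdot)$ be convex for $x$ near a point $z\in\Omega$, and let $\eta>0$. There are $r>0$ and $\xi\in\R^2$ such that
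\[
G(x,p)\ge G(z,0)-\eta+\xi\cdot p\quad\text{for all }x\in B_r(z)\text{ and }p\in\R^2.
\]
If $G(z,\cdot)$ is minimal at $0$, we may take $\xi=0$.
\end{lem}

\begin{proof}
Let $\xi_0$ be a subgradient of $G(z,\cdot)$ at $0$, with $\xi_0=0$ if possible. Given $\delta>0$, choose $r$ so that $|G(x,p)-G(z,p)|\le\delta$ for $x\in B_r(z)$ and $|p|\le1$. Convexity along rays gives
\[
G(x,p)\ge G(z,0)-\delta+\xi_0\cdot p-2\delta|p|\quad\text{for all }p\in\R^2.
\]
Combine this inequality and $G\ge\nu|p|-M$ with the weights $1-s$ and $s=2\delta/(\nu+2\delta)$. The terms in $|p|$ cancel. For small $\delta$ we obtain the claim with $\xi=(1-s)\xi_0$.
\end{proof}

\begin{lem}\label{alone}
Let $K\cap O=\{z\}$, let $G(x,\cdot)$ be convex for $x$ near $z$, and let $a\in\R$. Suppose that every $N_k(O)$ contains a loop $c_i(h)$ with $\min_q\ol G_i(h,q)\le a$. Then $a\ge G(z,0)$.
\end{lem}

\begin{proof}
Let $\mu_k$ be the invariant measures of these loops and $q_k$ the minimizers. By Lemma \ref{conc}, $\mu_k$ converges to the Dirac mass at $z$. By (G1),
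\[
\int|q_kDH|\,d\mu_k\le(a+M)/\nu.
\]
Take $\eta,r,\xi$ as in Lemma \ref{affine}. Given $\delta>0$, there is a logarithmic cut-off function $\chi\in C_c^1(B_r(z))$ with $0\le\chi\le1$, $\chi(z)=1$ and $|x-z||D\chi|\le\delta$. The derivative of $\chi(x)(x-z)$ along the flow has mean zero with respect to $\mu_k$. Hence
\[
\Big|\int\chi DH\,d\mu_k\Big|=\Big|\int\chi b\,d\mu_k\Big|=\Big|\int(x-z)(b\cdot D\chi)\,d\mu_k\Big|\le\delta\int|DH|\,d\mu_k.
\]
Writing $G=\chi G+(1-\chi)G$, we get
\[
a\ge(G(z,0)-\eta)\int\chi\,d\mu_k-\delta|\xi|\frac{a+M}{\nu}-M\int(1-\chi)\,d\mu_k.
\]
Let $k\to\infty$, then $\delta\to0$, and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}{\rm(ii)}]
The upper bound follows from \eqref{nodecorr}, with $\ep_n\psi$ as a subsolution of \eqref{cell}.

For the lower bound, let $a>A(O)$. There is $N=N_k(O)$ in which \eqref{cell} has a subsolution $\psi_n$ for $\ep=\ep_n$ and all large $n$. We must show that $a\ge G(z,0)$.

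In case (a), normalize $\psi_n$ to vanish at $z$, and extend it by zero to the other components of $N_k$, where it satisfies \eqref{coer} trivially. By Propositions \ref{compact} and \ref{edge}, a subsequence converges to a function $f$ with $\ol G_i(h,f_i')\le a$ almost everywhere on the parts of the edges in $N$. Lemma \ref{alone} now applies.

In cases (b) and (c), take $\eta,r,\xi$ as in Lemma \ref{affine}, with $B_r(z)\subset N$. Then $\psi_n$ is a subsolution of
\[
-(\ep_n^{-1}b-\xi)\cdot D\psi_n\le a-G(z,0)+\eta\quad\text{in }B_r(z).
\]
For large $n$, the field $\ep_n^{-1}b-\xi$ has a zero in $B_r(z)$. In case (b) this holds because $b$ is a rotation of $DH$, and in case (c) because $\xi=0$. Lemma \ref{curve}, applied to the constant curve at this zero, gives $a\ge G(z,0)-\eta$.

For the last assertion of the theorem, note that every regular sequence then has flux limiter $A_0$.
\end{proof}

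\section{Proof of Proposition \ref{flat}}

The idea at a node of type (I) is to continue $v$ linearly toward the node, starting from a loop whose period is almost minimal among the loops closer to the node. The growth of the period keeps this continuation a subsolution, up to a small error. Very near the node, all slopes between the chosen one and zero are allowed.

Let $v$ be a subsolution of $(\mathrm{HJ}_{-\infty})$. Fix a node $O$ with critical point $z$, put $G_0=G(z,0)$, and normalize $H(z)=0$. Let $k$ be so large that $N_k(O)$ contains no other node. Each component of $N_k(O)\setminus O$ is a family of loops indexed by an interval. An endpoint that belongs to the interval gives a boundary loop of $N_k(O)$. At an endpoint that does not, the loops accumulate only on $O$, so that endpoint is $0$. As $N_k(O)$ is connected, each of the intervals is half-open. Hence there are finitely many such families, which we call the \emph{ends} at $O$.

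\begin{lem}\label{end}
Let $O$ be of type {\rm(I)}. Consider an end at $O$, with $h>0$ say, and omit the index $i$. Then $\lambda v(O)+G_0\le0$. Moreover there is $C>0$ with the following property. For every $\eta\in(0,1)$ there are arbitrarily small $\delta>0$ and functions $f\in C^1([0,\delta])$ such that $v$ is differentiable at $\delta$, $f'(\delta)=v'(\delta)$, $f=0$ near $0$, $|f|\le\eta$, and
\[
\ol G(h,f'(h))\le-\lambda v(O)+C\eta\quad\text{for }0<h\le\delta.
\]
\end{lem}

\begin{proof}
The diameters of the loops $c(h)$ are bounded below. Otherwise some of them shrink to a point of $O$. Each encloses a critical point, so this point is $z$, and the small loops enclose $z$. They then enclose the connected set $O$, which contradicts $O\ne\{z\}$.

It follows that $c(h)$ has length at least $1/C$ outside a fixed disc around $z$, and so
\[
T(h)\int|DH|^\alpha\,d\mu_h\ge1/C.
\]
By Lemma \ref{conc}, $\mu_h$ tends to the Dirac mass at $z$ as $h\to0$. Hence $T(h)\to\infty$, and we consider only $h$ with $T(h)\ge1$. By (G4), at every point of differentiability of $v$,
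\begin{equation}\label{slope}
|v'(h)|^\alpha\le C_1T(h).
\end{equation}

By (G4) and continuity, $|G(x,p)-G_0|\le\eta+C_\eta|p|^\alpha$ for all $x$ near $z$ and all $p$. Let $\chi$ be a cut-off function supported in $B_r(z)$ and equal to $1$ on $B_{r/2}(z)$. With $dt=T(h)\,d\mu_h$ denoting the time element on $c(h)$, write
\[
T(h)(\ol G(h,q)-G_0)=I_0(h,q)+I_1(h,q),
\]
where
\[
I_0=\int_{c(h)}\chi\,(G(x,qDH)-G_0)\,dt,\qquad I_1=\int_{c(h)}(1-\chi)(G(x,qDH)-G_0)\,dt.
\]
Since $|DH|\,dt$ is arc length and $z$ is tame, we can fix $r$ so small that
\begin{equation}\label{I0}
|I_0(h,q)|\le\eta(T(h)+|q|^\alpha)\quad\text{for all }h,q.
\end{equation}

Next, cover $O\setminus B_{r/2}(z)$ by finitely many small flow boxes with coordinates $(t,H)$. The half $\{H>0\}$ of a box is connected, so it lies in a single end. Thus $c(h)$ either meets the box in the arc $\{H=h\}$ for all small $h$, or misses it for all small $h$. Consequently the measures $(1-\chi)\,dt$ on $c(h)$ converge weakly as $h\to0$. By (G4), the functions $(G(x,qDH(x))-G_0)/(1+|q|^\alpha)$ of $x$, indexed by $q\in\R$, are uniformly bounded and equicontinuous. Using also $G\ge-M$ and $T(h)\to\infty$, we find $\delta_0>0$ such that
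\begin{equation}\label{I1}
|I_1(h,q)-I_1(h',q)|\le\eta(1+|q|^\alpha)\quad\text{and}\quad I_1(h,q)\ge-\eta T(h)
\end{equation}
for all $h,h'\in(0,\delta_0]$ and $q\in\R$.

By \eqref{slope}--\eqref{I1}, we have $-\lambda v(h)\ge\ol G(h,v'(h))\ge G_0-(2+C_1)\eta$ for almost all $h<\delta_0$. As $\eta$ is arbitrary, this proves that
\[
a:=-\lambda v(O)-G_0\ge0.
\]

We may take $\delta_0$ as small as we like, and in particular so that $\lambda|v-v(O)|\le\eta$ on $(0,\delta_0]$. Let $\delta_1$ minimize $T$ on $(0,\delta_0]$. Choose a point $\delta<\delta_1$ of differentiability of $v$ so close to $\delta_1$ that
\begin{equation}\label{record}
T(\delta)\le(1+\eta)T(h)\quad\text{for all }h\in(0,\delta].
\end{equation}
Put $q=v'(\delta)$. The subsolution property at $\delta$ gives $(I_0+I_1)(\delta,q)\le(a+\eta)T(\delta)$. For $h\le\delta$, inequalities \eqref{slope}--\eqref{record} and $a\ge0$ then give
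\[
(I_0+I_1)(h,q)\le(a+\eta)T(\delta)+\eta\big(T(h)+T(\delta)+1+3|q|^\alpha\big)\le(a+C\eta)T(h).
\]
In other words, $\ol G(h,q)\le-\lambda v(O)+C\eta$ for all $h\in(0,\delta]$.

Since $\mu_h$ concentrates at $z$, there is $\delta'\in(0,\delta)$ such that
\[
\ol G(h,q')\le G_0+\eta\le-\lambda v(O)+\eta\quad\text{for }0<h\le\delta'\text{ and }|q'|\le|q|.
\]
Define $f$ by $f(0)=0$, with $f'=0$ on $[0,\delta'/2]$, $f'$ affine on $[\delta'/2,\delta']$, and $f'=q$ on $[\delta',\delta]$. It remains to bound $f$. By \eqref{slope} and \eqref{record},
\[
|f|\le|q|\delta\le C\delta T(\delta)\le2C\int_0^\delta T(h)\,dh.
\]
By the coarea formula, the last integral is the area of $\bigcup_{0<h<\delta}c(h)$. It tends to zero with $\delta$, so $|f|\le\eta$ if $\delta_0$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
Fix $\eta\in(0,1)$. For each node $O$ we choose a region $N(O)$ around it, with $|v-v(O)|\le\eta$ on $N(O)$, and a function $f$ on $N(O)$.

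If $O$ is of type (I), we cut each end at the loop $c(\delta)$ given by Lemma \ref{end}. We let $f$ be the function of $H$ given by that lemma on each end, and set $f=0$ on $O$. If $O$ is of type (II), then $\lambda v(O)+G_0\le0$ by Lemma \ref{alone}. In this case we take $f=0$ and $N(O)=N_k(O)$, with $k$ so large that $G(x,\cdot)$ is convex near $N(O)$ and $\ol G_i(h,0)\le G_0+\eta$ for all loops in $N(O)$.

We may take these regions disjoint. Let $N$ be their union, and put $\hat v=v-P_Nv+P_Nf$. This first integral is constant near each node, and $\|\hat v-v\|\le C\eta$ by \eqref{Pbound}. Here $C$ does not depend on $\eta$. Away from $\partial N$, it is a subsolution of $\lambda\hat v_i+\ol G_i(h,\hat v_i')\le C\eta$. The same is true at the loops of $\partial N$. For type (I), this is because $\hat v_i$ is differentiable there with derivative $f'(\delta)$. For type (II), it follows from convexity. Also $\lambda\hat v(O)+G_0\le C\eta$. So $\tilde v=\hat v-C'\eta$ has the required properties for a suitable $C'$ independent of $\eta$.
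\end{proof}

\section{Proof of Theorem \ref{counter}}

In the example, the controller earns the full reward only while moving forward near one critical point. To return there, the controller must go around the annulus and pass a second critical point, where nothing is earned. Which of the two passages takes longer depends on $\ep$.

\subsection{The data}

We use coordinates $(\theta,y)\in(\R/2\pi\mathbb Z)\times(-\frac12,\frac12)$. The map $x=\sqrt{2y+4}\,(\cos\theta,-\sin\theta)$ has Jacobian $1$. So we may compute in these coordinates, with $b=(H_y,-H_\theta)$, and afterwards transfer $H$ and $G$ to the plane and extend $H$ smoothly.

For $k\ge1$ set $r_k=2^{-3^k}$ and $\delta_k=\exp(-r_k^{-1/6})$. Let $\sigma:\R\to[0,1]$ be smooth, with $\sigma=0$ on $[-1,1]$ and $\sigma=1$ outside $(-2,2)$. Choose a smooth periodic function $\varphi\ge0$, vanishing only at $0$ and $\pi$, with
\[
\varphi(\theta)=\sum_{k\ge1}\delta_k\sigma(\theta/r_k)\ \text{ for }|\theta|\le1,\qquad\varphi(\theta)=e^{-1/|\theta-\pi|}\ \text{ for }|\theta-\pi|\le1.
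\]
The series is smooth because $\sum_k\delta_kr_k^{-n}<\infty$ for all $n$. For large $k$,
\begin{equation}\label{phi}
\varphi\le2\delta_k\ \text{ for }|\theta|\le r_{k-1},\qquad\varphi\ge\delta_k\ \text{ for }2r_k\le|\theta|\le1.
\end{equation}
Let $\chi(\theta)$ and $f(\theta)$ be smooth and periodic with values in $[0,1]$. We require $\chi=1$ for $|\theta|\le1$ and $\chi=0$ for $|\theta-\pi|\le1$. We require $f=1$ for $|\theta|\le\frac12$, and that $f$ be supported in $\{|\theta|<1\}$. With $E(y)=\exp(-|y|^{-1/3})$, define
\[
H=y\big(\varphi(\theta)+\chi(\theta)y^2+E(y)\big),\qquad G=\max\{|p|,\ f(\theta)-p_\theta\},\qquad\Omega=\{|H|<h_*\},
\]
where the small constant $h_*>0$ is fixed below. The constants $C$ below do not depend on $h_*$ or $\ep$. We have
\[
H_y=\varphi+3\chi y^2+\big(1+\tfrac13|y|^{-1/3}\big)E(y)\ge\varphi+\chi y^2+E(y).
\]
So the only critical points are $(0,0)$ and $(\pi,0)$, and $\Omega$ is an annulus bounded by two loops. Clearly $G$ satisfies (G1)--(G4), and it is $1$-Lipschitz in $p$.

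\begin{lem}\label{est}
There are $C_0,C>0$ such that the following hold for small $h_*$.
\begin{itemize}
\item[\rm(i)] $|DH|\le C_0H_y$ on $\ol\Omega$.
\item[\rm(ii)] $H_y\ge2|H|$ and $CH_y\ge|H|\log^3(1/|H|)$ on $\ol\Omega$.
\item[\rm(iii)] $H_y\ge|H|^{2/3}$ for $|\theta|\le1$.
\item[\rm(iv)] If $0<h\le2h_*$, $|\theta-\pi|\le1/\log(1/h)$ and $|H|\le(2+4\pi C_0)h$, then $H_y\le Ch\log^4(1/h)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $H_\theta=y\varphi'+y^3\chi'$. For $|\theta|\le1$, use $|\varphi'|\le C\sqrt\varphi$, which holds for every nonnegative periodic $C^2$ function. For $t=|\theta-\pi|\le1$, we have $|H_\theta|=|y|t^{-2}e^{-1/t}$. This is at most $\varphi$ if $|y|\le t^2$, and at most $C\exp(-t^{-2/3})\le CE(y)$ otherwise. For the remaining $\theta$, the function $\varphi$ is bounded below.

(ii) We have $H_y\ge|H|/|y|$. Moreover $E(y)^2\le C|y|E(y)\le C|H|$, which gives $|y|\le C\log^{-3}(1/|H|)$.

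(iii) Here $|y|\le H_y^{1/2}$ and $|H|\le|y|H_y$.

(iv) Here $H_y\le h+2|y|^{-1/3}E(y)$. If $E(y)\le h$, then $|y|^{-1/3}E(y)=E\log(1/E)\le h\log(1/h)$. Otherwise $|y|^{-1/3}<\log(1/h)$ and $E(y)\le|H|/|y|\le Ch\log^3(1/h)$.
\end{proof}

By (i), the level curves are uniformly Lipschitz graphs, so both critical points are tame. The example thus also shows that Theorem \ref{nonconvex} fails if a node may contain two critical points.

Let $\lambda=1$, $g^\ep=0$ and $x_0=(-\frac12,0)$.

\subsection{The sequence $\ep=\delta_k$}

Write $u=(u^\ep)^*$ and $x_1=(\frac12,0)$. Since $G\ge f-p_\theta$, the function $u$ is a subsolution of $u-(\ep^{-1}b+(1,0))\cdot Du\le-f$. The orbit of this field runs from $x_0$ to $x_1$ along $y=0$ with speed $1+\varphi/\ep$. By \eqref{phi}, it takes a time $\tau_1\ge\frac23r_{k-1}$. Lemma \ref{curve} gives
\[
u(x_0)\le-(1-e^{-\tau_1})+e^{-\tau_1}u(x_1).
\]

Next choose a smooth periodic function $\zeta$ with $0\le\zeta\le1$, $|\zeta'|\le1$, $\zeta=0$ for $|\theta|\le\frac12$, and $\zeta=1$ for $|\theta-\pi|\le1$. Since $G\ge|p|$, the function $u$ is a subsolution of $u-(\ep^{-1}b+(0,\zeta'))\cdot Du\le0$. This field preserves $H-\ep\zeta(\theta)$, and along its orbits $\dot\theta=H_y/\ep$. So its orbit leads from $x_1$ to $x_0$ along the curve $H=\ep\zeta(\theta)$. We use Lemma \ref{est}(ii) for $|\theta-\pi|\le1$ and the positivity of $\varphi$ elsewhere. The time taken is then
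\[
\tau_2\le C\ep+C\log^{-3}(1/\ep)\le Cr_k^{1/2}=Cr_{k-1}^{3/2},
\]
and $u(x_1)\le e^{-\tau_2}u(x_0)$. Combining the two inequalities, we get
\[
u^\ep(x_0)\le-\frac{1-e^{-\tau_1}}{1-e^{-\tau_1-\tau_2}}\le-\frac{\tau_1}{\tau_1+\tau_2}\longrightarrow-1\quad\text{as }k\to\infty.
\]

\subsection{The sequence $\ep=\delta_k^2$}

We construct a classical subsolution, taking $\theta\in[-1,2\pi-1]$. Put $h_j=2^j\ep$ and $\Lambda_j=\log(1/h_j)$ for $0\le j\le J$, where $J$ is the first index with $h_J\ge h_*$. Define
\[
\rho_0=\frac{f}{2(1+\varphi/\ep)},\qquad\rho_j=\ep h_j^{-2/3}f\quad(j\ge1),\qquad R_j=\int_{-1}^1\rho_j\,d\theta.
\]
Then $\sum_{j\ge1}\rho_j\le C\ep^{1/3}$. By \eqref{phi},
\begin{equation}\label{R0}
R_0\le2r_k+\delta_k\le C\Lambda_0^{-6}.
\end{equation}
Let $\beta\ge0$ be smooth and supported in $(-1,1)$, with integral $1$. Let $\Psi$ be smooth and nonincreasing, with $\Psi=1$ on $(-\infty,1]$ and $\Psi=0$ on $[2,\infty)$. Set
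\[
m_j(\theta)=\int_{-1}^\theta\big(\rho_j(s)-R_j\Lambda_j\beta(\Lambda_j(s-\pi))\big)\,ds,\qquad V_j=\Psi\Big(\frac{|H|-2C_0\ep(\theta+1)}{h_j}\Big),
\]
and $U=\sum_jm_jV_j$. We have $0\le m_j\le R_j$, and $m_j$ vanishes near both ends of $[-1,2\pi-1]$. Also $V_j=1$ where $|H|\le h_j$, and $V_j=0$ where $|H|\ge(2+4\pi C_0)h_j$. Hence $U\in C^1(\ol\Omega)$ and $0\le U\le R_0+C\ep^{1/3}$.

Where $DV_j\ne0$ we have $|H|\ge\ep$, and so $H_y\ge2\ep$. By Lemma \ref{est}(i),
\[
-\ep^{-1}b\cdot DV_j+|DV_j|\le\frac{|\Psi'|}{h_j}\big(-2C_0H_y+C_0H_y+2C_0\ep\big)\le0.
\]
Put $\rho=\sum_jm_j'V_j$. Since $G$ is $1$-Lipschitz in $p$, it follows that
\begin{equation}\label{Uineq}
-\ep^{-1}b\cdot DU+G(x,DU)\le-\rho H_y/\ep+\max\{|\rho|,f-\rho\}.
\end{equation}

Suppose first that $|\theta|\le1$. Then $0\le\rho\le\frac12+C\ep^{1/3}$, and we claim that $\rho(1+H_y/\ep)\ge f/2$. If $|H|\le h_0$, this follows from $\rho\ge\rho_0$ and $H_y\ge\varphi$. If $h_{j-1}\le|H|\le h_j$, it follows from $\rho\ge\rho_j$ and Lemma \ref{est}(iii). So the right side of \eqref{Uineq} is at most $\frac12+C\ep^{1/3}$.

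For the other $\theta$ we have $f=0$ and $\rho\le0$, so the right side of \eqref{Uineq} equals $|\rho|(1+H_y/\ep)$. By Lemma \ref{est}(iv) and \eqref{R0}, this is at most
\[
C\sum_{j=0}^JR_j\Lambda_j^5\,\frac{h_j}{\ep}\le\frac C{\Lambda_0}+C\sum_{j=1}^Jh_j^{1/3}\Lambda_j^5\le\frac C{\Lambda_0}+Ch_*^{1/3}\log^5(1/h_*).
\]
We now fix $h_*$ so that the last term is less than $\frac14$. The whole expression is then less than $\frac12$ for large $k$.

Consequently, $\underline u=U-\max U-\frac12-C\ep^{1/3}$ is negative and satisfies
\[
\underline u-\ep^{-1}b\cdot D\underline u+G(x,D\underline u)\le0\quad\text{on }\ol\Omega.
\]
If $(u^\ep)_*-\underline u$ had a negative minimum, the supersolution inequality would hold at the minimum point, even on $\partial\Omega$, because $(u^\ep)_*<0=g^\ep$ there. This would contradict the inequality above. Hence
\[
u^\ep\ge\underline u\ge-\tfrac12-R_0-C\ep^{1/3}\longrightarrow-\tfrac12\quad\text{as }k\to\infty,
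\]
and Theorem \ref{counter} is proved. \qed

\end{document}
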